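\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\setlist{noitemsep}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{obs}[thm]{Observation}
\newtheorem{lem}[thm]{Lemma}

\DeclareMathOperator{\Dim}{Dim}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ex}{\mathbb{E}}

\title{Sorted covers, the point-to-set principle,\\ and plane Kakeya sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{point-to-set principle} of J.~Lutz and N.~Lutz expresses the Hausdorff
dimension of an arbitrary set in a Euclidean space through the relativized
algorithmic dimensions of its points. We give a half-page proof of this
principle. The minimizing oracle is a single list of rational points, obtained by
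sorting the elements of a sequence of covers, and a program is a position in the
list. We also give short proofs of two companion results.
\begin{enumerate}
\item The principle for packing dimension follows by the same sorting, directly
from the definition of packing measure.
\item Davies's theorem on plane Kakeya sets, the first application of the
principle, follows from one integral and the Cauchy--Schwarz inequality, with no
regularity assumption on the set.
\end{enumerate}
\end{abstract}

\section{Introduction}

The subject of this paper is the passage from covers of a set to short
descriptions of its points. That passage is the main step in the proof of the
point-to-set principle, and we show that sorting is enough to carry it out. We
begin with the principle and its existing proofs, and then explain what sorting
replaces.

In the 1980s, Ryabko~\cite{Ryab86} characterized the Hausdorff dimension of a set
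of infinite sequences as the best rate at which a code can compress all of its
members. J.~Lutz~\cite{Lutz03} later assigned a \emph{constructive dimension} to
each individual sequence, and Mayordomo~\cite{Mayo02} identified this dimension
with the lower growth rate of Kolmogorov complexity. The upper growth rate
corresponds in the same way to packing dimension~\cite{AHLM07}. In 2015, J.~Lutz
and N.~Lutz~\cite{LutLut18} proved the \emph{point-to-set principle}
\[\dim_H(E)=\adjustlimits\min_{A\subseteq\N}\sup_{x\in E}\,\dim^A(x)\]
for all $E\subseteq\R^n$, where $\dim^A$ is constructive dimension relative to
the oracle $A$. It has since become a working tool in geometric measure
theory~\cite{LutMay21}.

Most of the effort in proving the principle goes into the minimizing oracle. In
the original proof, the oracle approximates the locations and diameters of the
sets in a doubly indexed family of covers. A program names an exponent, a cover,
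a precision, and an index among the sets that appear large enough at that
precision, and these sets must then be counted. The extension to metric spaces
and gauge families in~\cite{LuLuMa23} is more involved. Dinowitz~\cite{Dino26}
proves dynamical versions using the coding theorem and a countable join of
oracles. The work closest to ours is Miyabe's recent proof by \emph{ball
codes}~\cite{Miya26}. It builds a prefix-free code for each exponent by the
converse of Kraft's inequality, merges these codes, makes their balls rational,
stores the resulting codebook in an oracle, and compares the complexities of
balls with those of points.

How much of this does the oracle need to know? It turns out to need no diameters,
exponents, precisions, or codewords. Pool a sequence of covers whose Hausdorff
sums add up to at most $1$, and sort their elements by the terms that they
contribute to these sums. The $i$th largest term is at most $1/i$, so a set that
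occurs late in the list is small. Hence the number $i$, written in binary, is
already a short enough description of the points of the $i$th set, and the oracle
only has to supply one rational point near each set. No code is constructed for
$E$, and nothing is counted scale by scale. One list serves all exponents, so the
minimum is attained without any further step.

The ingredients have a history. Bounding the $i$th largest probability by $1/i$
and encoding a message by its rank are devices of Wyner~\cite{Wyne72} and
Elias~\cite{Elia75} in source coding. The usual proof of the converse of Kraft's
inequality also begins by sorting (see~\cite{Reim20}); our point is that for
dimension one may stop there. Mayordomo~\cite{Mayo22} showed that on $[0,1)$ an
enumeration of a dense set can take the place of the oracle, but she deduced this
from the point-to-set principle, whereas we construct the list in order to prove
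the principle. The other half of the proof, which shows that no oracle does
better, is the standard argument from Kraft's inequality, as in~\cite{Miya26}.

Lutz and Lutz illustrated their principle by reproving the theorem of
Davies~\cite{Davi71} that plane Kakeya sets have Hausdorff dimension $2$, and they
developed conditional Kolmogorov complexity in Euclidean spaces for that purpose.
We include a short proof of this theorem as well. It uses neither conditional
complexity nor the point-line duality and projection theorem of the classical
proof. It is an instance of the energy method, and Section~\ref{sec:kakeya}
identifies the sources of its steps.

Section~\ref{sec:points} gives the definitions and the two elementary facts about
Kolmogorov complexity that we use. Section~\ref{sec:lists} proves the
point-to-set principle, and Section~\ref{sec:kakeya} proves Davies's theorem. The
proof for packing dimension is in the appendix.

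\section{Dimensions of Points Relative to an Oracle}\label{sec:points}

Our definitions are those of~\cite{LutLut18}, and logarithms are to base $2$. Fix
a universal self-delimiting oracle Turing machine. For $A\subseteq\N$ and
$q\in\Q^n$, the \emph{Kolmogorov complexity} $K^A(q)$ is the length of a shortest
program on which this machine, with oracle $A$, outputs $q$. For $x\in\R^n$ and
$r\in\N$, let
\[K^A_r(x)=\min\{K^A(q)\,:\,q\in\Q^n\text{ and }|x-q|<2^{-r}\}\,,\]
and call a minimizing $q$ a \emph{witness} to $K^A_r(x)$. The \emph{dimension}
and \emph{strong dimension} of $x$ relative to $A$ are
\[\dim^A(x)=\liminf_{r\to\infty}\frac{K^A_r(x)}{r}
\qquad\text{and}\qquad
\Dim^A(x)=\limsup_{r\to\infty}\frac{K^A_r(x)}{r}\,.\]

Computation enters our proofs only through the following two standard facts.

\begin{obs}\label{obs:kraft}
\textup{(Kraft's inequality)} Every oracle $A$ satisfies
$\sum_{q\in\Q^n}2^{-K^A(q)}\leq1$.
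\end{obs}
\begin{proof}
Choose a shortest program for each $q$. None is a prefix of another, so the sum
is the probability that a sequence of fair coin tosses begins with one of them.
\end{proof}

\begin{obs}\label{obs:list}
For every list $q_1,q_2,\ldots$ of points in $\Q^n$, there is an oracle $A$ such
that $K^A(q_i)\leq(1+o(1))\log i$ as $i\to\infty$.
\end{obs}
\begin{proof}
Let $A$ encode the list. A machine with oracle $A$ can read $i$ and look up
$q_i$. To write $i$ in self-delimiting form, write the length of its binary
expansion with each bit doubled, then $01$, then the expansion itself. This takes
$\log i+O(\log\log i)$ bits.
\end{proof}

\section{From Covers to Lists}\label{sec:lists}

Write $|U|$ for the diameter of $U\subseteq\R^n$. For $E\subseteq\R^n$ and
$s,\delta>0$, let $H^s_\delta(E)$ be the infimum of $\sum_i|U_i|^s$ over the
countable covers $\{U_i\}$ of $E$ with $0<|U_i|\leq\delta$. The \emph{Hausdorff
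measures} and the \emph{Hausdorff dimension} of $E$ are
\[H^s(E)=\lim_{\delta\to0^+}H^s_\delta(E)
\qquad\text{and}\qquad
\dim_H(E)=\inf\{s>0\,:\,H^s(E)=0\}\in[0,n]\,.\]
With the convention $\sup\emptyset=0$, both theorems of this section are trivial
for $E=\emptyset$, so their proofs assume that $E$ is nonempty.

\begin{thm}\label{thm:hausdorff}
\textup{(Point-to-set principle for Hausdorff dimension~\cite{LutLut18})}
If $E$ is any subset of $\R^n$, then
\[\dim_H(E)=\adjustlimits\min_{A\subseteq\N}\sup_{x\in E}\,\dim^A(x)\,.\]
\end{thm}

We first use Observation~\ref{obs:list} to turn covers into an oracle, and then
Observation~\ref{obs:kraft} to turn any oracle into covers.

\begin{proof}
Let $d=\dim_H(E)$ and $s_k=d+1/k$. For each $k\geq1$, since $H^{s_k}(E)=0$, we may
choose a countable cover of $E$ by sets $U$ whose \emph{costs} $|U|^{s_k}$ are
positive and sum to at most $2^{-k}$. Pool these covers, keeping repetitions. The
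total cost is at most $1$, so only finitely many costs exceed any positive
number, and we can list the pool as $U_1,U_2,\ldots$ in order of nonincreasing
cost. Then
\begin{equation}\label{eq:rank}
\text{the cost of $U_i$ is at most $1/i$.}
\end{equation}
Choose $q_i\in\Q^n$ at distance less than $|U_i|$ from some point of $U_i$, and
let $A$ be the oracle that Observation~\ref{obs:list} gives for the list
$q_1,q_2,\ldots$

Let $x\in E$. For each $k$, choose $i=i(k)$ such that $U_i$ comes from the $k$th
cover and contains $x$. By~\eqref{eq:rank},
\[|x-q_i|<2|U_i|\leq2\,i^{-1/s_k}\leq2^{-r}\,,
\qquad\text{where}\quad r=\Big\lfloor\frac{\log i}{s_k}\Big\rfloor-1\,.\]
The indices $i(k)$ are distinct and $s_k\leq d+1$, so $i$ and $r$ tend to
infinity with $k$. Therefore
\[\frac{K^A_r(x)}{r}\leq\frac{K^A(q_i)}{r}\leq(1+o(1))\,\frac{\log i}{r}
\leq(1+o(1))\,\frac{s_k(r+2)}{r}\longrightarrow d\]
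as $k\to\infty$. Thus $\dim^A(x)\leq d$ for every $x\in E$.

Conversely, let $A$ be any oracle, let $s>\sup_{x\in E}\dim^A(x)$, and let
$c\in\N$. About each $q\in\Q^n$, draw the open ball $B_q$ of radius
$2^{-(K^A(q)+c)/s}$. Each $x\in E$ satisfies $K^A_r(x)+c\leq sr$ for some $r$,
and then $x\in B_q$ for a witness $q$ to $K^A_r(x)$. So these balls cover $E$.
Their diameters are at most $2^{1-c/s}$, and by Observation~\ref{obs:kraft},
\[\sum_{q\in\Q^n}|B_q|^s=2^{s-c}\sum_{q\in\Q^n}2^{-K^A(q)}\leq2^{s-c}\,.\]
Letting $c\to\infty$ gives $H^s(E)=0$. Hence $d\leq\sup_{x\in E}\dim^A(x)$.
\end{proof}

The same two observations give the principle for the \emph{packing dimension}
$\dim_P(E)$. The proof, which is in the appendix together with the definition,
does not use the box-counting characterization on which the proofs
in~\cite{LuLuMa23,Miya26} rely.

\begin{thm}\label{thm:packing}
\textup{(Point-to-set principle for packing dimension~\cite{LutLut18})}
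If $E$ is any subset of $\R^n$, then
\[\dim_P(E)=\adjustlimits\min_{A\subseteq\N}\sup_{x\in E}\,\Dim^A(x)\,.\]
\end{thm}

\section{Random Points in Plane Kakeya Sets}\label{sec:kakeya}

A set $E\subseteq\R^2$ is a \emph{Kakeya set} if, for each $\theta\in[0,\pi)$, it
contains a translate of the segment $[0,1]e_\theta$, where
$e_\theta=(\cos\theta,\sin\theta)$. The set need not be measurable.

\begin{thm}\label{thm:davies}
\textup{(Davies~\cite{Davi71})} If $E\subseteq\R^2$ is a Kakeya set, then
$\dim_H(E)=2$.
\end{thm}

The geometry in our proof is the fact that independent uniform points on two
nonparallel segments have a difference that is uniform on a parallelogram. This
plays the role of C\'ordoba's bound on the overlap of two tubes~\cite{Cord77}, and
we average it over directions as Kaufman did for projections~\cite{Kauf68}. The
concluding use of Cauchy--Schwarz is a standard proof of Frostman's energy
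method (see~\cite{MorPer10}), and open supersets are used to remove
measurability assumptions in, for example,~\cite{Kele16}. Only the arrangement of
these steps is ours.

\begin{lem}\label{lem:energy}
For each $s\in(0,2)$ there is a constant $C_s<\infty$ with the following
property. Let $a:[0,\pi)\to\R^2$ be a Borel function, let $(\theta,t)$ and
$(\theta',t')$ be independent and uniform on $[0,\pi)\times[0,1]$, and let
$Z=a(\theta)+te_\theta$ and $Z'=a(\theta')+t'e_{\theta'}$. Then
$\Ex\,|Z-Z'|^{-s}\leq C_s$.
\end{lem}
\begin{proof}
Given $\theta\neq\theta'$, the difference $Z-Z'$ is uniform on a parallelogram of
area $\sigma=|\sin(\theta-\theta')|$, so its density is at most $1/\sigma$.
Splitting at $|Z-Z'|=\sqrt\sigma$ gives
\[\Ex\big[\,|Z-Z'|^{-s}\bigm|\theta,\theta'\,\big]
\leq\sigma^{-s/2}+\frac1\sigma\int_0^{\sqrt\sigma}\rho^{-s}\,2\pi\rho\,d\rho
=\Big(1+\frac{2\pi}{2-s}\Big)\sigma^{-s/2}\,.\]
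Finally, $\Ex\,\sigma^{-s/2}=\frac1\pi\int_0^\pi(\sin\varphi)^{-s/2}\,d\varphi$ is
finite because $s<2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:davies}]
Let $s\in(0,2)$, and let $\{U_i\}$ be a countable cover of $E$ with
$0<|U_i|\leq1$. Enlarge each $U_i$ to an open set $V_i$ with $|V_i|\leq2|U_i|$,
and let $V=\bigcup_iV_i$.

A closed segment in the open set $V$ stays in $V$ when it is moved slightly. So
for each $\theta$ there is a $q\in\Q^2$ with $q+[0,1]e_\theta\subseteq V$. Let
$a(\theta)$ be the first such $q$ in a fixed enumeration of $\Q^2$. For the same
reason, each $q$ is eligible for a relatively open set of $\theta$, so $a$ is
Borel.

The points $Z$ and $Z'$ of Lemma~\ref{lem:energy} now always lie in $V$. Let
$p_i$ be the probability that $V_i$ is the first set containing $Z$. With
probability $p_i^2$, it is the first for both $Z$ and $Z'$, and then
$|Z-Z'|\leq|V_i|$. These events are disjoint, so
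$\sum_ip_i^2|V_i|^{-s}\leq C_s$. By the Cauchy--Schwarz inequality,
\[1=\Big(\sum_ip_i\Big)^2
\leq\Big(\sum_ip_i^2|V_i|^{-s}\Big)\Big(\sum_i|V_i|^s\Big)
\leq2^sC_s\sum_i|U_i|^s\,.\]
Since $C_s$ does not depend on the cover, $H^s(E)>0$. This holds for all
$s\in(0,2)$, so $\dim_H(E)=2$.
\end{proof}

\section{Conclusion}

A minimizing oracle for the point-to-set principle can be a sorted list of
rational points, read by a machine that does nothing but look up an entry. Naming
an entry by its position $i$ has an overhead of $O(\log\log i)$ bits. Dimension
does not detect this overhead, which is why no code has to be fitted to the set.
Fitted codes remain useful for finer statements, such as Miyabe's
characterization of the $H^s$-null sets at a fixed exponent~\cite{Miya26}.

\appendix
\section{Appendix: Packing Dimension}

A \emph{$\delta$-packing} of $F\subseteq\R^n$ is a countable family of disjoint
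open balls with centers in $F$ and diameters in $(0,\delta]$. For $s>0$, let
$P^s_\delta(F)$ be the supremum of $\sum_B|B|^s$ over these families, and let
$P^s_0(F)=\lim_{\delta\to0^+}P^s_\delta(F)$. The \emph{packing measures} and the
\emph{packing dimension} of $E\subseteq\R^n$ are
\begin{gather*}
P^s(E)=\inf\Big\{\sum_{j\geq1}P^s_0(E_j)\,:\,E\subseteq\bigcup_{j\geq1}E_j\Big\}\,,\\
\dim_P(E)=\inf\{s>0\,:\,P^s(E)=0\}\in[0,n]\,.
\end{gather*}
As in~\cite{LutLut18}, the rational points in the oracle come from maximal
packings. We sort them as in Section~\ref{sec:lists}.

\begin{proof}[Proof of Theorem~\ref{thm:packing}]
Let $d=\dim_P(E)$ and $s_k=d+1/k$. For each $k\geq1$, since $P^{s_k}(E)=0$, there
are sets $E_{k,1},E_{k,2},\ldots$ covering $E$ and integers $R_{k,j}\geq1$ such
that $P^{s_k}_{2^{-r}}(E_{k,j})\leq1$ for all $r\geq R_{k,j}$.

For such an $r$, points of $E_{k,j}$ at mutual distances at least $2^{-r-1}$ are
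the centers of disjoint open balls of diameter $2^{-r-1}$, so they number at most
$2^{(r+1)s_k}$. Take a maximal set of such points, and move each by less than
$2^{-r-1}$ to a rational point. This gives a set $Q_{k,j,r}\subseteq\Q^n$ of at
most $2^{(r+1)s_k}$ points, and every point of $E_{k,j}$ is at distance less than
$2^{-r}$ from one of them. Give each point of $Q_{k,j,r}$ the cost
\[\frac{2^{-(r+1)s_k-k-j}}{r(r+1)}\,.\]
Pool all the sets $Q_{k,j,r}$, keeping repetitions. The total cost is at most
$1$, so we can list the pool as $q_1,q_2,\ldots$ in order of nonincreasing cost,
and the cost of $q_i$ is at most $1/i$. Let $A$ be the oracle that
Observation~\ref{obs:list} gives for this list.

Fix $x\in E$ and $k\geq1$, and choose $j$ with $x\in E_{k,j}$. For each
$r\geq R_{k,j}$, some entry $q_i$ coming from $Q_{k,j,r}$ satisfies
$|x-q_i|<2^{-r}$. These indices $i$ are distinct, and the bound on the cost gives
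\[\log i\leq(r+1)s_k+k+j+\log(r(r+1))=s_kr+o(r)\,.\]
Hence $\Dim^A(x)\leq s_k$. Since $k$ is arbitrary, $\Dim^A(x)\leq d$.

Conversely, let $A$ be any oracle, and let $t>s>\sup_{x\in E}\Dim^A(x)$. Then $E$
is the union over $j\geq1$ of the sets
\[E_j=\{x\in E\,:\,K^A_r(x)\leq sr\text{ for all }r\geq j\}\,.\]
Consider a $\delta$-packing of $E_j$ with $\delta\leq2^{-j}$. For a ball $B$ in
this packing, with center $x$ and radius $\rho$, let
$r=\lceil\log(1/\rho)\rceil\geq j$, and let $q$ be a witness to $K^A_r(x)$. Since
$2^{-r}\leq\rho<2^{1-r}$, we have $q\in B$ and
\[|B|^s\leq4^s\,2^{-sr}\leq4^s\,2^{-K^A(q)}\,.\]
Disjoint balls have distinct witnesses, so Observation~\ref{obs:kraft} gives
\[\sum_B|B|^t\leq\delta^{t-s}\sum_B|B|^s\leq4^s\delta^{t-s}\,.\]
Thus $P^t_0(E_j)=0$ for every $j$, and so $P^t(E)=0$. It follows that
$d\leq\sup_{x\in E}\Dim^A(x)$.
\end{proof}

\end{document}
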